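\documentclass[12pt,oneside]{amsart}

\usepackage{amssymb,latexsym}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\II}{II}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Planar characteristics and the maximum modulus principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Karasev and Sharipova that a smooth strongly convex body in the symplectic $\mathbb R^{2n}$, $n>1$, whose characteristics are all planar is a ball in suitable affine symplectic coordinates. We also show that strong convexity need not be assumed.
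\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\mathbb R^{2n}$ be a convex body with smooth boundary $M$ and outer unit normal $N$. The \emph{characteristics} of $K$ are the trajectories of the vector field
\[
X=JN,
\]
which spans the kernel of $\omega|_M$. Here $\omega=\sum_{j=1}^n dp_j\wedge dq_j$ and $J(p,q)=(-q,p)$, so that $\omega(u,Jv)$ is the Euclidean inner product $\langle u,v\rangle$. A characteristic is \emph{planar} if some affine $2$-plane contains it. The body is \emph{strongly convex} if the second fundamental form $\II$ of $M$ is positive definite everywhere.

In this paper we give a new proof of the following result \cite[Theorem~1.3]{ks}.

\begin{theorem}[Karasev, Sharipova]
\label{theorem:main}
A smooth strongly convex body $K\subset\mathbb R^{2n}$, $n\ge 2$, has all its characteristics planar if and only if it is the image of a ball under an affine symplectomorphism.
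\end{theorem}

The proof in \cite{ks} is the only one we know of. It computes the volume of $K$ by a spectral sequence. It then shows that the characteristics are ellipses using the Chern class and the holonomy of a circle bundle together with the John ellipse. It concludes with the equality cases of the Brunn--Minkowski and Blaschke--Santal\'o inequalities.

Our proof has two steps and needs none of these tools. In Section~\ref{section:ellipses} we observe that the linearized flow across a planar characteristic is an affine function of the point of the characteristic. The fact that it preserves $\omega$ is then a quadratic equation on this point, so the characteristic is an ellipse. In Section~\ref{section:sphere} we show that the shapes and the centers of the ellipses are described by holomorphic functions, which are constant by the maximum modulus principle.

\begin{remark}
The plan of finding the ellipses first is taken from \cite[Lemma~3.4]{ks}. So is the use of the $\omega$-orthogonal complement to the plane of a characteristic, which there defines an affine connection. The way we produce holomorphic functions is standard in special K\"ahler geometry, see \cite{freed} and \cite[Sections~2 and~4]{hitchin}. The closest relative of Lemma~\ref{lemma:shape} is the rigidity theorem of Baues and Cort\'es \cite{bc} for complete projective special K\"ahler manifolds. It is an analogue of a theorem of Lu \cite{lu} and is deduced from Calabi's theorem on affine spheres. Showing that a convex function is quadratic by passing to a complex coordinate and applying a Liouville-type theorem goes back to J\"orgens \cite{jorgens}. No result of these papers is used in our proofs.
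\end{remark}

The method also answers two questions from \cite{ks}. The local version of Theorem~\ref{theorem:main} proposed in \cite[Question~1.5]{ks} is false, see Example~\ref{example:local}. In the last section, which is not needed for Theorem~\ref{theorem:main}, we answer \cite[Question~1.4]{ks} in the affirmative.

\begin{theorem}
\label{theorem:no-curvature}
Theorem~\ref{theorem:main} holds for every convex body with smooth boundary.
\end{theorem}

\begin{remark}
According to \cite[Lemma~4.1]{ks}, for a smooth strictly convex body the planarity of all outer billiard trajectories is equivalent to the planarity of all characteristics. Together with that lemma, Theorem~\ref{theorem:no-curvature} confirms \cite[Conjecture~1.2]{ks} on outer billiards.
\end{remark}

\section{All characteristics are ellipses}
\label{section:ellipses}

The characteristics of a ball are circles, and affine symplectomorphisms preserve both characteristics and planarity. So only one implication needs a proof. In all the lemmas below $n\ge2$, and $K\subset\mathbb R^{2n}$ is a smooth convex body whose characteristics are all planar. Let $U\subset M$ be the open set where $\II$ is positive definite; in Theorem~\ref{theorem:main} we have $U=M$.

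The tangent space $T_xM$ is the $\omega$-orthogonal complement of $X(x)$. Since $\II(\xi,\eta)=\langle \xi,dN(\eta)\rangle$, for any function $\mu$ we have
\begin{equation}
\label{equation:curvature}
\omega\bigl(\xi,d(\mu X)(\eta)\bigr)=\mu\II(\xi,\eta),\qquad \xi,\eta\in T_xM.
\end{equation}
As $\II$ is symmetric, the case $\mu=1$ gives the familiar fact that the flow $\phi_t$ of $X$ preserves $\omega|_M$.

\begin{lemma}
\label{lemma:ellipse}
The characteristic through any point $x\in U$ is an ellipse.
\end{lemma}

\begin{proof}
Let $\gamma(t)=\phi_t(x)$ lie in the affine plane $x+L$. By \eqref{equation:curvature} we have $\omega(\dot\gamma(0),\ddot\gamma(0))>0$, so $L$ is symplectic. Let $W\ne0$ be its $\omega$-orthogonal complement and $P$ the projection onto $W$ along $L$. Then
\[
T_{\gamma(t)}M=\mathbb R\dot\gamma(t)\oplus W.
\]
In particular, the plane $x+L$ is not tangent to $M$. Hence it cuts $M$ in a closed convex curve, which $\gamma$ traverses with unit speed. Consider the operators
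\[
\Phi_t=P\circ d\phi_t|_W : W\to W.
\]
They preserve $\omega$, because $d\phi_t$ does and $P$ changes a vector of $T_{\gamma(t)}M$ only by a multiple of $\dot\gamma(t)$. The derivative $\dot\Phi_0=P\circ dX|_W$ is invertible, because $\omega(u,\dot\Phi_0u)=\II(u,u)>0$ for nonzero $u\in W$.

Now choose three non-collinear points $\gamma(t_1),\gamma(t_2),\gamma(t_3)$. For $y\in M$ near $x$ the points $\phi_{t_j}(y)$ span the plane of the characteristic through $y$. Thus
\[
\phi_t(y)=\sum_{j=1}^3\lambda_j(t,y)\,\phi_{t_j}(y),\qquad \sum_{j=1}^3\lambda_j=1,
\]
with smooth barycentric coordinates $\lambda_j$. Differentiate this at $y=x$ along $W$ and apply $P$. The derivatives of the $\lambda_j$ add up to zero, so they contribute a vector of $L$, which $P$ kills. We obtain $\Phi_t=\sum_j\lambda_j(t,x)\Phi_{t_j}$. In other words, $\Phi_t=F(\gamma(t))$ for an \emph{affine} map $F:x+L\to\End W$.

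Take $u,v\in W$ with $\omega(\dot\Phi_0u,\dot\Phi_0v)\ne0$. The polynomial
\[
Q(y)=\omega\bigl(F(y)u,F(y)v\bigr)-\omega(u,v),\qquad y\in x+L,
\]
has degree at most two and vanishes on $\gamma$. It is nonzero: since $F(x+s\dot\gamma(0))=\id+s\dot\Phi_0$, the coefficient of $s^2$ in $Q(x+s\dot\gamma(0))$ is $\omega(\dot\Phi_0u,\dot\Phi_0v)$. So the closed convex curve $\gamma$ lies on a conic and is therefore an ellipse.
\end{proof}

Parametrize the ellipse through $x\in U$ as
\[
\psi_t(x)=c(x)+a(x)\cos t+b(x)\sin t,
\]
where $c(x)$ is its center, $a(x)=x-c(x)$, and $b(x)$ is the conjugate semidiameter pointing along $X(x)$. An ellipse depends smoothly on five of its points, which we may take of the form $\phi_{t}(x)$ for five locally fixed values of $t$. Hence the maps $a,b,c:U\to\mathbb R^{2n}$ are smooth.

\begin{lemma}
\label{lemma:identities}
The following equalities of $1$-forms hold on $U$:
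\begin{equation}
\label{equation:identities}
\omega(a,dc)=\omega(b,dc)=\omega(a,db)=\omega(b,da)=0,\qquad \omega(a,da)=\omega(b,db).
\end{equation}
The function $\omega(a,b)$ is positive and locally constant, and for every nonzero tangent vector $\xi$
\begin{equation}
\label{equation:positive}
\omega\bigl(da(\xi),db(\xi)\bigr)>0.
\end{equation}
\end{lemma}

\begin{proof}
The map $\psi_t$ takes values in $M$, and $\partial_t\psi_t$ is a positive multiple of $X\circ\psi_t$. Therefore
\[
0=\omega(\partial_t\psi_t,d\psi_t)=\omega(b\cos t-a\sin t,\ dc+da\cos t+db\sin t).
\]
The functions $\sin t$, $\cos t$, $\sin^2t$, $\cos^2t$, $\sin t\cos t$ are linearly independent, and their coefficients give \eqref{equation:identities}. It follows that $d(\omega(a,b))=0$. Also $\omega(a,b)=|b|\langle x-c,N\rangle>0$, since $c$ is an interior point of $K$.

Put $\xi_t=d\psi_t(\xi)$. As in \eqref{equation:curvature}, we have $\omega(\xi_t,\dot\xi_t)=|\partial_t\psi_t|\II(\xi_t,\xi_t)$. This is positive at $t=0$ and, by convexity, nonnegative at $t=\pi$:
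\[
\omega\bigl(dc(\xi)+da(\xi),db(\xi)\bigr)>0,\qquad \omega\bigl(dc(\xi)-da(\xi),-db(\xi)\bigr)\ge0.
\]
The sum of these inequalities is \eqref{equation:positive}.
\end{proof}

\section{All ellipses lie on one sphere}
\label{section:sphere}

In this section we assume that $U=M$ and finish the proof of Theorem~\ref{theorem:main}. On the cone $C=(0,\infty)\times M$, with first coordinate $r$, consider the map
\[
Z=r(a+ib):C\to\mathbb C^{2n}.
\]
Write $Z=(z,w)$, where $z\in\mathbb C^n$ consists of the $p$-coordinates and $w\in\mathbb C^n$ of the $q$-coordinates. Extend $\omega$ complex bilinearly, and put $z\cdot w=\sum_j z_jw_j$. Then \eqref{equation:identities} gives
\begin{equation}
\label{equation:complex}
\omega(Z,dZ)=0,\qquad \omega(Z,dc)=0.
\end{equation}
For a nonzero tangent vector $\zeta=(\rho,\xi)$ of $C$, Lemma~\ref{lemma:identities} also gives
\begin{equation}
\label{equation:cone}
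\omega\bigl(\Re dZ(\zeta),\Im dZ(\zeta)\bigr)=\rho^2\omega(a,b)+r^2\omega\bigl(da(\xi),db(\xi)\bigr)>0.
\end{equation}
Since $\omega$ vanishes on the subspace $\{p=0\}$, this forces $dz(\zeta)\neq0$. Thus $z:C\to\mathbb C^n$ is a local diffeomorphism, and we make $C$ a connected complex manifold with local coordinates $z$. As $M$ is compact, the maximum modulus principle shows:
\begin{equation}
\label{equation:maximum}
\text{\emph{a holomorphic function on $C$ that does not depend on $r$ is constant.}}
\end{equation}

\begin{lemma}
\label{lemma:shape}
After a linear symplectic transformation of $\mathbb R^{2n}$ we have $w=iz$, that is, $b=Ja$.
\end{lemma}

\begin{proof}
The first equality in \eqref{equation:complex} reads $z\cdot dw=w\cdot dz$, so the function $f=\frac12\,z\cdot w$ satisfies $df=w\cdot dz$. This says that $f$ is holomorphic and $w=\partial f/\partial z$. Hence $dw=\tau\,dz$, where $\tau=\partial^2f/\partial z^2$ is a symmetric matrix of holomorphic functions. Rescaling $r$ multiplies $z$ and $w$ by the same constant, so $\tau$ does not depend on $r$. By \eqref{equation:maximum} it is constant. Evaluating $dw=\tau\,dz$ on $r\partial_r$, we get $w=\tau z$.

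Write $\tau=\tau_1+i\tau_2$ with real symmetric $\tau_1,\tau_2$. When $dz(\zeta)=v$ is a real vector, \eqref{equation:cone} reads $v\cdot\tau_2v>0$, so $\tau_2$ is positive definite. The linear map
\[
(p,q)\mapsto\bigl(\tau_2^{1/2}p,\ \tau_2^{-1/2}(q-\tau_1p)\bigr)
\]
is symplectic and turns $w=\tau z$ into $w=iz$.
\end{proof}

The maps $a,b,c$ are equivariant under linear symplectic transformations, so we may replace $K$ by its image and assume that $w=iz$.

\begin{lemma}
\label{lemma:center}
The center $c$ is constant.
\end{lemma}

\begin{proof}
Write $c=(c_p,c_q)$ and put $\hat c=c_p+ic_q\in\mathbb C^n$. Since $w=iz$, the second equality in \eqref{equation:complex} reads $z\cdot d\hat c=0$, that is, $d(z\cdot\hat c)=\hat c\cdot dz$. So $z\cdot\hat c$ is holomorphic, and so is its gradient $\hat c$. By \eqref{equation:maximum}, $\hat c$ is constant.
\end{proof}

By Lemmas~\ref{lemma:identities} and \ref{lemma:shape}, the quantity $|x-c|^2=\omega(a,Ja)=\omega(a,b)$ is the same for all $x\in M$. By Lemma~\ref{lemma:center}, $M$ is then a sphere with center $c$. This proves Theorem~\ref{theorem:main}. Note that the argument needs $M$ to be only of class $C^2$.

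The next example shows that some global step, such as \eqref{equation:maximum}, is unavoidable.

\begin{example}
\label{example:local}
Identify $\mathbb R^{2n}$ with $\mathbb C^n$ by $u=p+iq$, and put $g(u)=u_2^2/u_1$. Using a cutoff, for small $\epsilon>0$ we find a smooth strongly convex body whose support function equals $|u|+\epsilon\Re g(u)$ on the cone $|u_1|>|u|/2$. Its boundary point with outer unit normal $u$ in this cone is the gradient $u+\epsilon\overline{g'(u)}$ of the support function, where $g'=\partial g/\partial u$. Since $g'$ is constant on complex lines, the circles
\[
t\mapsto e^{it}u+\epsilon\overline{g'(u)}
\]
lie on the boundary and have velocity $JN$. So they are characteristics, and they fill a neighborhood of the one with $u=(1,0,\dots,0)$. No neighborhood of that characteristic lies on an ellipsoid, because the odd part of the support function of an ellipsoid is linear, while $\epsilon\Re g$ is not.
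\end{example}

\section{All boundary points have positive curvature}
\label{section:curvature}

Theorem~\ref{theorem:no-curvature} is a consequence of Theorem~\ref{theorem:main} and the next lemma, in which we no longer assume that $U=M$.

\begin{lemma}
If all characteristics of $K$ are planar then $K$ is strongly convex.
\end{lemma}

\begin{proof}
The set $U$ is nonempty, since it contains any point of $K$ farthest from the origin. We bound the Gauss curvature from below on each component of $U$.

Fix $x\in U$ and let $W$ be the $\omega$-orthogonal complement of the span of $a(x)$ and $b(x)$. By \eqref{equation:identities} and $da+dc=\id$, the maps $dc$, $da$, $db$ send $W$ to itself. Put $A=da|_W$ and $B=db|_W$, so that $dc|_W=\id-A$. The exterior derivatives of \eqref{equation:identities} show that for $u,v\in W$ the forms
\[
\omega(Au,Bv)\quad\text{and}\quad\omega(Au,v-Av)
\]
are symmetric, and that $\omega(Au,Av)=\omega(Bu,Bv)$. The last equality gives $\det A=\det B$.

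By \eqref{equation:curvature} the first form equals $|b|\II(Au,v)$, and by \eqref{equation:positive} it is positive definite. So $A$ is self-adjoint with respect to $\II$ and has positive eigenvalues. The symmetry of the second form means that $\omega(u,(A^{-1}-\id)v)$ is symmetric. Thus $A^{-1}-\id$ belongs to the symplectic Lie algebra and has zero trace. The eigenvalues of $A^{-1}$ are therefore positive with arithmetic mean $1$, so their product is at most $1$. Hence $\det B=\det A\ge1$.

Take the basis of $T_xM$ formed by $b$ and a symplectic basis of $W$. In this basis the form $|b|\II(\xi,\eta)=\omega(\xi,db(\eta))$ is block diagonal. Its determinant is $\omega(a,b)\det B$, because $\omega(b,db(b))=\omega(a,da(b))=\omega(a,b)$ by \eqref{equation:identities}. The basis spans a parallelepiped of $(2n-1)$-volume $|b|$, since adding $a$ to it gives $2n$-volume $\omega(a,b)=|b|\langle a,N\rangle$. So the Gauss curvature at $x$ equals
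\[
\frac{\omega(a,b)\det B}{|b|^{2n+1}}\ge\frac{\omega(a,b)}{(\diam K)^{2n+1}}.
\]
By Lemma~\ref{lemma:identities} the right-hand side is a positive constant on any component $U_0$ of $U$. Hence the nonnegative form $\II$ remains nondegenerate on the closure of $U_0$. So $U_0$ is both open and closed in the connected manifold $M$, and $U=M$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{bc}
O.~Baues and V.~Cort\'es.
Proper affine hyperspheres which fiber over projective special K\"ahler manifolds.
\emph{Asian J. Math.}, 7:115--132, 2003. arXiv:math/0205308.

\bibitem{freed}
D.~S. Freed.
Special K\"ahler manifolds.
\emph{Comm. Math. Phys.}, 203:31--52, 1999. arXiv:hep-th/9712042.

\bibitem{hitchin}
N.~J. Hitchin.
The moduli space of complex Lagrangian submanifolds.
\emph{Asian J. Math.}, 3:77--91, 1999. arXiv:math/9901069.

\bibitem{jorgens}
K.~J\"orgens.
\"Uber die L\"osungen der Differentialgleichung $rt-s^2=1$.
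\emph{Math. Ann.}, 127:130--134, 1954.

\bibitem{ks}
R.~Karasev and A.~Sharipova.
Convex bodies with all characteristics planar.
arXiv:2209.06325, 2022.

\bibitem{lu}
Z.~Lu.
A note on special K\"ahler manifolds.
\emph{Math. Ann.}, 313:711--713, 1999.

\end{thebibliography}

\end{document}
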